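\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\tO}{\widetilde O}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\subjclass[2020]{35B41, 35Q35, 37L30}

\begin{document}

\title[Degrees of freedom of the $2D$ CHNS system]
{The number of degrees of freedom of a Cahn-Hilliard-Navier-Stokes system in $2D$}
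\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study model $H$ for a mixture of two incompressible fluids on the two-dimensional torus, with a polynomial potential of any degree and a non-autonomous force of prescribed size. We determine, up to logarithms, how large the dimension of its attractors can be as the mobility $m$ tends to zero, that is, at large P\'eclet number. For every force there is a pullback exponential attractor of fractal dimension at most $C(|\log m|/m)^{1/3}$. This is far below the number $m^{-1/2}$ of modes above the Batchelor scale. Conversely, whenever the homogeneous mixture is unstable, there are smooth time-periodic forces, bounded uniformly in $m$, whose pullback attractors have Hausdorff dimension at least $c(m|\log m|)^{-1/3}$. For quartic potentials we also find the exact order $\eps^{-2}$ in the interface thickness, in the range $\eps^2|\log\eps|\le m\le\eps$.
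\end{abstract}

\maketitle

\section{Introduction}

The standard diffuse interface description of two viscous fluids of equal density is model $H$ \cite{HH,GPV}. Its unknowns are a velocity $u$ and an order parameter $\psi$, which solve
\begin{equation}\label{H}
\begin{cases}
\pt u+u\cdot\nabla u-\nu\Delta u+\nabla\pi=\mu\nabla\psi+g,\qquad \dv u=0,\\
\pt\psi+u\cdot\nabla\psi=m\Delta\mu,\\
\mu=-\eps\Delta\psi+\eps^{-1}f(\psi).
\end{cases}
\end{equation}
Here $\nu$ is the viscosity, $m$ the mobility, $\eps$ the interface thickness, $g$ a time-dependent force, and $f=F'$ the derivative of a double-well potential. We work on $\Omega=(\R/2\pi\Z)^2$.

The long-time dynamics of \eqref{H} in two dimensions is known to be finite-dimensional. After the well-posedness theory of Boyer \cite{Bo}, global and exponential attractors were constructed by Gal and Grasselli \cite{GG10}. Bosia and Gatti \cite{BG}, whose paper is our starting point, used the theory of \cite{LMR} to obtain pullback exponential attractors for non-autonomous forces and polynomial potentials of any degree. For the logarithmic potential see \cite{GMT,GT}.

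These results lead to the question of how many degrees of freedom the mixture has. For one fluid on the torus, the answer is known up to a logarithm from the upper bound of Constantin, Foias and Temam \cite{CFT} and the lower bound of Liu \cite{Liu}. For mixtures, upper bounds in terms of the parameters are given in \cite{GG10,GP}, and a lower bound on elongated tori is deduced in \cite{GG11} from the instability of steady flows. To our knowledge, no matching bounds were available in either of the two parameters $m$ and $\eps$ that distinguish a mixture from a single fluid.

A natural guess in the limit $m\to0$ comes from Batchelor's argument \cite{Ba}. A strain of order one balances the diffusion rate $m\eps|k|^4$ at $|k|\sim m^{-1/4}$, which suggests $m^{-1/2}$ degrees of freedom. Our main result shows that the right exponent is different: \emph{for forces of a fixed, sufficiently large size, the maximal dimension is $m^{-1/3}$ up to logarithms, whatever the degree of the potential.}

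The upper bound comes from the volume contraction method \cite{Te}, applied in $H^{-1}\times L^2$. Norms below the energy level are a familiar tool in uniqueness proofs \cite{LTX,GMT}. In this one, transport does not stretch the order parameter and the leading capillary terms cancel. The balance of $\int\psi^2$, used as in Zeldovich's antidynamo argument \cite{Zd}, controls what is left. As a result, volumes of any dimension grow at a rate $O(|\log m|)$, while diffusion contracts $n$-dimensional volumes at a rate of order $mn^3$.

For the lower bound, we distribute the expansion produced by a hydrodynamic instability of fixed size among about $m^{-1/3}$ slowly decaying modes of $\psi$. The force makes the fluid read one mode through the capillary stress, amplify the signal, and write it back by transport. It visits all the modes in turn before diffusion can erase them. The idea that unstable periodic orbits can realize a dimension of the order of the Lyapunov dimension is due to Turaev and Zelik \cite{TZ}, and periodic coefficients that move information between modes appear in \cite{EKZ}; see also the survey \cite{Ze}. In those works the nonlinearity is designed for the purpose. Here the equations are given, and only a bounded force acting on the velocity can be chosen.

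Section~\ref{S:main} states the results, and Section~\ref{S:abstract} contains the abstract construction of the attractors. The estimates for the upper bound are proved in Sections~\ref{S:energy}--\ref{S:trace}. The unstable periodic solution is built and analyzed in Sections~\ref{S:amp}--\ref{S:floquet}. Section~\ref{S:proof} concludes the proofs.

\section{Functional setting and main results}\label{S:main}

We normalize the measure of $\Omega$ to one and write $|\cdot|$, $|\cdot|_r$, $\|\cdot\|_s$ for the norms of $L^2$, $L^r$, $H^s$. The subscript $\sigma$ indicates divergence-free fields of zero mean, and $\PP$ is the Leray projector. The mean $M\in\R$ of $\psi$ is conserved and is fixed throughout. We set
\[
\HH_j=\Big\{(u,\psi)\in H^j_\sigma\times H^{j+1}:\ \int\psi=M\Big\},\qquad j=0,1.
\]
We take $\nu>0$, $0<\eps\le1$, $0<m\le1/2$, and make two assumptions.
\begin{enumerate}
\item[(H1)] $f=F'$ is a polynomial of odd degree $d\ge3$ with positive leading coefficient.
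\item[(H2)] $g\in L^2_{\rm loc}(\R;L^2_\sigma)$ and $\sup_t\int_t^{t+1}|g|^2\le G^2$.
\end{enumerate}
Then \eqref{H} generates a continuous process $U_g(t,s)$ on $\HH_0$. Solutions starting in a bounded subset of $\HH_1$ are strong and remain bounded in $\HH_1$. Moreover, there is a closed ball $\mathcal B$ of $\HH_1$ which absorbs every bounded subset of $\HH_0$, uniformly in the initial time. These facts are proved in \cite{Bo,GG10,BG} for bounded domains, and the proofs apply unchanged on the torus.

The \emph{pullback attractor} $\mathcal A_g(t)$ is the set of values at time $t$ of the bounded complete trajectories. By a \emph{pullback exponential attractor} we mean a family of compact sets $\MM(t)\subset\HH_0$, of uniformly bounded fractal dimension, such that $U_g(t,s)\MM(s)\subset\MM(t)$ and
\[
\dist_{\HH_0}\big(U_g(t,t-s)D,\MM(t)\big)\le C_De^{-cs}
\]
for some $c>0$, every bounded $D\subset\HH_0$, all $t\in\R$ and all $s\ge0$. Continuity in $t$ is not required. Any such family satisfies $\MM(t)\supset\mathcal A_g(t)$. With dimensions computed in $\HH_0$, and suprema over all $g$ satisfying (H2), we therefore have
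\[
d_-:=\sup_g\,\inf_t\,\dim_H\mathcal A_g(t)\ \le\ d_+:=\sup_g\,\inf_{\MM}\,\sup_t\,\dim_F\MM(t).
\]

\begin{theorem}\label{T1}
Fix $\nu$, $\eps$, $F$ and $M$.
\begin{enumerate}
\item[(a)] For every $G$ there is a constant $C$, independent of $m$, such that
\[
d_+\le C\,m^{-1/3}|\log m|^{1/3}.
\]
\item[(b)] Assume $f'(M)<-\eps^2$. There are $G_0,c,m_0>0$ with the following property. For each $m\le m_0$ there is a smooth time-periodic force with $\sup_{t,x}|g(t,x)|\le G_0$ for which \eqref{H} has a periodic solution with at least $c(m|\log m|)^{-1/3}$ Floquet multipliers outside the unit circle. For $G\ge G_0$,
\[
d_-\ge c\,m^{-1/3}|\log m|^{-1/3}.
\]
\end{enumerate}
\end{theorem}

The hypothesis in (b) says that the homogeneous mixture at rest is linearly unstable. For $F(s)=(s^2-1)^2/4$ and $M=0$ it reads $\eps<1$.

\begin{theorem}\label{T2}
Let $d=3$ and $m\le\eps$, and set $\ell=\log(2/(m\eps))$. There is $C=C(\nu,F,M,G)$ such that
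\[
d_+\le C\eps^{-2}\big(1+\eps^2\ell/m\big)^{1/3}.
\]
If $f'(M)<0$, $\eps$ is small and $\eps^2|\log\eps|\le m\le\eps$, then $c\eps^{-2}\le d_-\le d_+\le C\eps^{-2}$.
\end{theorem}

Mobilities between $\eps^2$ and $\eps$ are those recommended in \cite{Ja} for approximating sharp interfaces.

\begin{remark}
Sections~\ref{S:amp}--\ref{S:floquet} only use that $f$ is smooth near $M$. Hence the periodic solution of Theorem~\ref{T1}(b) also exists for the logarithmic potential. We do not prove a matching upper bound for that potential or for no-slip walls, nor a matching lower bound for steady forces.
\end{remark}

Replacing $t,u,g$ by $\nu t,u/\nu,g/\nu^2$ changes $G$ by a factor depending only on $\nu$. From now on we use the resulting system
\begin{equation}\label{N}
\begin{cases}
\pt u+\PP(u\cdot\nabla u)-\Delta u=-\kappa\PP(\Delta\psi\nabla\psi)+g,\\
\pt\psi+u\cdot\nabla\psi=b\Delta w,\qquad w=-\Delta\psi+\eps^{-2}f(\psi),
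\end{cases}
\qquad \kappa=\frac{\eps}{\nu^2},\quad b=\frac{m\eps}{\nu}.
\end{equation}
With $B(u)v=-\PP(u\cdot\nabla v+v\cdot\nabla u)$, its linearization $\pt z=\mathcal L(t)z$, $z=(v,h)$, is
\begin{equation}\label{L}
\begin{cases}
\pt v=\Delta v+B(u)v-\kappa\PP(\Delta h\nabla\psi+\Delta\psi\nabla h),\\
\pt h=-u\cdot\nabla h-v\cdot\nabla\psi-b\Delta^2h+b\eps^{-2}\Delta(f'(\psi)h).
\end{cases}
\end{equation}

\section{Pullback exponential attractors and volume contraction}\label{S:abstract}

The following is a non-autonomous form of the covering construction in \cite{EFNT}. For a bounded operator $L$ on a Hilbert space, let $\alpha_1\ge\alpha_2\ge\dots$ be its singular values, defined by min-max. Then $\omega_j(L)=\alpha_1\cdots\alpha_j$ is the largest factor by which $L$ expands $j$-dimensional volumes.

\begin{proposition}\label{P:abs}
Let $\mathcal B$ be a compact subset of a Hilbert space and let $T_i:\mathcal B\to\mathcal B$, $i\in\Z$. Suppose that there are bounded linear operators $L_i(z)$ such that, for all $i$ and all $z,z'\in\mathcal B$,
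\begin{gather*}
\|T_iz'-T_iz-L_i(z)(z'-z)\|\le C\|z'-z\|^{5/4},\\
\omega_j(L_i(z))\le e^{s}\quad(j<n),\qquad \omega_n(L_i(z))\le e^{-s}.
\end{gather*}
If $s\ge s_0(n)$, there are compact sets $\MM_i\subset\mathcal B$ with
\[
T_i\MM_i\subset\MM_{i+1},\qquad \dim_F\MM_i\le3n,\qquad \dist(T_{i-1}\cdots T_{i-l}\mathcal B,\MM_i)\le C2^{-l}.
\]
\end{proposition}

\begin{proof}
Put $\vartheta=e^{-s/n}$, so that $\alpha_n\le\vartheta$. The image of the unit ball under $L_i(z)$ lies within distance $\vartheta$ of an ellipsoid whose semiaxes are the $j<n$ singular values larger than $\vartheta$. This ellipsoid is covered by at most $C_n\omega_j\vartheta^{-j}\le C_ne^{2s}=:N_1$ balls of radius $\vartheta$. Hence there is $r_0>0$ such that, if $E\subset\mathcal B$ lies in a ball of radius $r\le r_0$ centered in $\mathcal B$, then $T_iE$ is covered by $N_1$ balls of radius $6\vartheta r$ centered in $T_iE$.

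Write $T_i^l=T_{i-1}\cdots T_{i-l}$. By induction, $T_i^l\mathcal B$ contains an $r_0(6\vartheta)^l$-net $E_i^l$ with at most $N_0N_1^l$ points. Let $\MM_i$ be the closure of $\bigcup_{l,k\ge0}T_i^kE^l_{i-k}$. Invariance and attraction are clear once $6\vartheta\le1/2$. Given $p$, the sets with $l+k>p$ lie in $T^p_i\mathcal B$, and the others contain at most $(p+1)^2N_0N_1^p$ points in total. Therefore
\[
\dim_F\MM_i\le\frac{2s+\log C_n}{s/n-\log6},
\]
which is at most $3n$ for large $s$.
\end{proof}

\section{Basic energy estimates}\label{S:energy}

In Sections~\ref{S:energy}--\ref{S:trace}, constants depend only on $\nu,F,M,G$ unless we say otherwise. A bar denotes the average over $(t,t+\tau)$ along a solution which lies in $\mathcal B$ at time $t$. The length $\tau$ is large, depending on all the parameters but not on $t$ or on the solution. With $\jb s=(1+s^2)^{1/2}$, put
\[
X=|\Delta\psi|^2,\qquad Y=\int\jb\psi^{d-1}|\nabla\psi|^2,\qquad Z=1+\eps^2|\nabla w|.
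\]
We write $f'=V-\alpha$, where the constant $\alpha>0$ is so large that $V(s)\ge c\jb s^{d-1}$.

\begin{lemma}\label{L:avg}
We have $\overline{|\nabla u|^2}\le C$, $\ \overline{Z^2}\le C/m$, $\ \overline X\le C\eps^{-4}$ and $\overline Y\le C\eps^{-2}$.
\end{lemma}

\begin{proof}
The first two bounds follow by averaging the energy identity
\[
\frac{d}{dt}\Big(\frac12|u|^2+\frac\kappa2|\nabla\psi|^2+\kappa\eps^{-2}\int F(\psi)\Big)+|\nabla u|^2+\kappa b|\nabla w|^2=(g,u).
\]
Next, the velocity does not appear in the identity
\[
\frac1{2b}\frac d{dt}|\psi|^2+X+\eps^{-2}\int f'(\psi)|\nabla\psi|^2=0 .
\]
We have $f'(s)\ge c\jb s^{d-1}-C\jb s^{-2}$ and
\[
\int\jb\psi^{-2}|\nabla\psi|^2=-\int\arctan\psi\,\Delta\psi\le CX^{1/2}.
\]
Thus $\frac1{2b}\frac d{dt}|\psi|^2+\frac12X+c\eps^{-2}Y\le C\eps^{-4}$, and we average again.
\end{proof}

\begin{lemma}\label{L:point}
At almost every time,
\begin{equation}\label{point}
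\|\eps^2w\|_1\le CZ,\qquad \eps^4X\le CZ^{\frac43+\frac2{3d}}.
\end{equation}
Moreover $\overline{X\log(2+X/m)}\le C\eps^{-4}\ell$, where $\ell=\log(2/(m\eps))$.
\end{lemma}

\begin{proof}
Testing
\begin{equation}\label{ell}
-\eps^2\Delta\psi+f(\psi)=\eps^2w
\end{equation}
with $\psi-M$ gives $|\psi|_{d+1}^d\le CZ$. This bounds the mean $\int f(\psi)$ of $\eps^2w$ and proves the first estimate. Testing \eqref{ell} with $-\Delta\psi$ gives $\eps^2X\le Z|\nabla\psi|+\alpha|\nabla\psi|^2$. Since $|\nabla\psi|^2\le|\psi|X^{1/2}$, we get $\eps^4X\le C(Z^{4/3}|\psi|^{2/3}+|\psi|^2)$, and the second estimate follows.

In particular $\xi=\eps^4X$ satisfies $\xi^{9/7}\le CZ^2$. Distinguishing the cases $\xi\le m^{-7}$ and $\xi>m^{-7}$, we find
\[
\xi\log(2+\xi)\le C\ell\xi+Cm\xi^{9/7}\le C\ell\xi+CmZ^2 .
\]
Finally, $\log(2+X/m)\le C\ell+\log(2+\xi)$, and Lemma~\ref{L:avg} applies.
\end{proof}

\section{A higher order estimate}\label{S:higher}

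The degree of the potential will enter the volume estimate only through
\[
I=\int\jb\psi^{3(d-3)/2}|\nabla\psi|^3 .
\]

\begin{lemma}\label{L:I}
If $d=3$, then $\overline I\le C\eps^{-3}$. If $d\ge5$, then $\overline I\le C_\eps/m$, where $C_\eps$ may also depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\zeta=\nabla\psi$. If $d=3$, then $I=-\int\psi\dv(|\zeta|\zeta)\le C(XY)^{1/2}$, and Lemma~\ref{L:avg} gives the claim.

Let $d\ge5$, and allow constants to depend on $\eps$. It suffices to prove $I\le CZ^2$. Testing \eqref{ell} with odd powers of $\psi$ and using \eqref{point}, we get $|\psi|_r\le C_rZ^{1/d}$ for all finite $r$. Interpolation with $\|\psi\|_2\le CZ$, for $r$ large, gives
\[
E:=|\psi|_\infty\le CZ^{1/(d-1)} .
\]
The gradient of \eqref{ell} reads
\begin{equation}\label{grad}
-\eps^2\Delta\zeta+V(\psi)\zeta=\eps^2\nabla w+\alpha\zeta,
\end{equation}
and its right-hand side has $L^2$ norm at most $CZ$. Testing with $|\zeta|^2\zeta$ yields
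\[
\int|\zeta|^2|\nabla\zeta|^2+\int\jb\psi^{d-1}|\zeta|^4\le CZ|\zeta|_6^3 .
\]
The identity $|\zeta|_6^6=-\int\psi\dv(|\zeta|^4\zeta)$ gives $|\zeta|_6^6\le CE^2\int|\zeta|^2|\nabla\zeta|^2$. Hence
\[
\int\jb\psi^{d-1}|\zeta|^4\le CE^2Z^2 .
\]
Similarly, $\int|\zeta|^4=-\int\psi\dv(|\zeta|^2\zeta)$ gives $\int|\zeta|^4\le CE^2X\le CE^2Z^{4/3+2/(3d)}$. By H\"older's inequality,
\[
I_1:=\int\jb\psi^{d-5}|\zeta|^4\le\Big(\int|\zeta|^4\Big)^{\frac4{d-1}}\Big(\int\jb\psi^{d-1}|\zeta|^4\Big)^{\frac{d-5}{d-1}}\le CE^2Z^{2-\frac8{3d}}\le CZ^2,
\]
because $2/(d-1)\le8/(3d)$.

Now test \eqref{grad} with $\jb\psi^{d-3}\zeta$. The derivative of the weight produces a term bounded by $C\int\jb\psi^{d-4}|\zeta|^2|\nabla\zeta|\le\eps^2\int\jb\psi^{d-3}|\nabla\zeta|^2+CI_1$. Therefore
\[
I_2:=\int\jb\psi^{2d-4}|\zeta|^2\le C(Z^2+I_1)\le CZ^2 .
\]
It remains to note that $I\le(I_1I_2)^{1/2}$.
\end{proof}

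\section{Continuous dependence and the trace estimate}\label{S:trace}

For $z=(v,h)$ with $\int h=0$, set $a=(-\Delta)^{-1}v$ and
\[
\|z\|_*^2=|\nabla a|^2+\kappa|h|^2 .
\]
The field $a$ is divergence-free. Integrating by parts, we obtain
\begin{align*}
(B(u)v,a)&=\int\big(\partial_ku_j\,\partial_ka_i\,\partial_ja_i-\partial_ju_i\,\partial_ka_j\,\partial_ka_i+\partial_ku_i\,\partial_ka_j\,\partial_ja_i\big),\\
-(\Delta h\nabla\psi+\Delta\psi\nabla h,a)&=\int h\big(a\cdot\nabla\Delta\psi-\Delta(a\cdot\nabla\psi)\big)=\int h\,v\cdot\nabla\psi-2\int h\,\nabla a:\nabla^2\psi .
\end{align*}
The term $\int h\,v\cdot\nabla\psi$ cancels with the one coming from the second equation of \eqref{L}. Hence
\begin{multline}\label{form}
(\mathcal Lz,z)_*\le-|v|^2-\kappa b|\Delta h|^2+C\int|\nabla u||\nabla a|^2\\
-2\kappa\int h\,\nabla a:\nabla^2\psi+\kappa b\eps^{-2}\int f'(\psi)h\Delta h .
\end{multline}

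\begin{lemma}\label{L:diff}
For $0\le t-s\le\tau$, the maps $U_g(t,s)$ are Lipschitz on $\mathcal B$ for the norm $\|\cdot\|_*$. They satisfy the first inequality of Proposition~\ref{P:abs} in this norm, with the propagator of \eqref{L} as linear part. The constants depend on all the parameters, but not on $s$.
\end{lemma}

\begin{proof}
Along solutions bounded in $\HH_1$, the last three terms of \eqref{form} are at most $\frac12(|v|^2+\kappa b|\Delta h|^2)+C\|z\|_*^2$. So \eqref{L} is well posed in the norm $\|\cdot\|_*$, also with a source in $L^2(s,t;H^{-2}\times H^{-2})$.

The difference $z=(v,h)$ of two solutions solves \eqref{L} with $u,\psi$ replaced by the averages of the two solutions and $f'(\psi)$ by a bounded function. Consequently
\[
\sup\|z\|_*^2+\int_s^t(|v|^2+|\Delta h|^2)\le C\|z(s)\|_*^2 .
\]
By interpolation with the bound in $\HH_1$,
\begin{equation}\label{interp}
|v|^2+|\nabla h|^2\le C\|z\|_* .
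\end{equation}
The difference also solves the linearization at the first solution, with source
\[
\big(-\PP\dv(v\otimes v+\kappa\nabla h\otimes\nabla h),\ -v\cdot\nabla h+\Delta O(h^2)\big).
\]
We use $L^{4/3}\subset H^{-1}$ and $|y|_{8/3}^2\le C|y|^{3/2}\|y\|_1^{1/2}$. They show that the squared norm of the source in $H^{-2}\times H^{-2}$ is at most $C(|v|+|\nabla h|)^3$. Its time integral is at most $C\|z(s)\|_*^{5/2}$.
\end{proof}

\begin{lemma}\label{L:trace}
Let $S=C(\eps^{-3}\ell+b\eps^{-6}+b\eps^{-3}\sup\overline I)$ with $C$ large, the supremum being over all solutions and intervals considered. The propagator $L$ of \eqref{L} over $(t,t+\tau)$ satisfies
\[
\log\omega_n(L)\le\tau\big(S-c\min\{n^2,bn^3\}\big)\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
By Liouville's formula \cite[Ch.~V]{Te}, it suffices to bound $\sum_i(\mathcal Lz_i,z_i)_*$ for regular families $z_1,\dots,z_n$ which are orthonormal for $(\cdot,\cdot)_*$. Put $\varphi_i=\sqrt\kappa\,h_i$ and
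\[
\rho_1=\sum|\nabla a_i(x)|^2,\quad\rho_2=\sum\varphi_i(x)^2,\quad D_1=\sum|v_i|^2,\quad D_2=\sum|\Delta\varphi_i|^2 .
\]
The families $\{\nabla a_i\}$ and $\{\varphi_i\}$ have zero mean and are suborthonormal in $L^2$, that is, their Gram matrices are at most the identity. The Lieb--Thirring inequalities for such families \cite{GhMT} state that
\[
\int\rho_1^2\le CD_1,\qquad\int\rho_2^3\le CD_2 .
\]
Since $\int(\rho_1+\rho_2)=n$, they imply $D_1+bD_2\ge c\min\{n^2,bn^3\}$. We now sum the last three terms of \eqref{form}.

The first gives $C\int|\nabla u|\rho_1\le\frac14D_1+C|\nabla u|^2$.

The second is at most
\[
\frac14D_1+C\kappa\sum_{k\ne0}|k|^{-2}\sum_i\big|\widehat{\varphi_i\nabla^2\psi}(k)\big|^2 .
\]
By Bessel's inequality the inner sum is at most $X$, so the modes $|k|\le r$ contribute at most $CX\log(2r)$ to the double sum. The other modes contribute at most $r^{-2}X\sum|\varphi_i|^2_\infty\le Cr^{-2}XD_2$. We choose $r^2=2+D_2$ and maximize over $D_2$, which gives
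\[
C\kappa X\log(2+D_2)\le\frac b4D_2+C\kappa X\log(2+X/m).
\]

For the third we use
\[
\int V(\psi)\varphi\Delta\varphi\le\int\frac{|\nabla V(\psi)|^2}{4V(\psi)}\varphi^2\le C\int\jb\psi^{d-3}|\nabla\psi|^2\varphi^2
\]
and $\sum|\varphi_i||\Delta\varphi_i|\le(D_2\int\rho_2)^{1/2}\le CD_2^{2/3}$. The sum is thus at most
\[
Cb\eps^{-2}\big(I^{2/3}D_2^{1/3}+D_2^{2/3}\big)\le\frac b4D_2+Cb(\eps^{-3}I+\eps^{-6}).
\]
We add these bounds, average in time, and apply Lemmas~\ref{L:avg} and~\ref{L:point}.
\end{proof}

\section{An amplifier made of shear flows}\label{S:amp}

We turn to the lower bound. Linear equations are complexified from now on. Let $\nabla^\perp=(-\partial_2,\partial_1)$, $p\times k=p_1k_2-p_2k_1$, $e_k=e^{ik\cdot x}$ and $\ee_k=|k|^{-1}\nabla^\perp e_k$. The $\ee_k$, $k\ne0$, form an orthonormal basis of $L^2_\sigma$. Direct computation gives
\begin{equation}\label{four}
\begin{gathered}
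-\nabla^\perp e_p\cdot\nabla e_k=(p\times k)e_{k+p},\qquad
B(\nabla^\perp e_p)\ee_k=\frac{(p\times k)(|k|^2-|p|^2)}{|k||k+p|}\,\ee_{k+p},\\
-\PP(\Delta e_k\nabla e_p+\Delta e_p\nabla e_k)=\frac{(k\times p)(|k|^2-|p|^2)}{|k+p|}\,\ee_{k+p}.
\end{gathered}
\end{equation}
Fix $\chi\in C^\infty_c(0,1)$ with $\chi\ge0$ and $\int\chi^2=1$.

In this section, the propagator of a velocity field $u$ means that of $\pt v=\Delta v+B(u)v$. For smooth $u$, the propagator of $\varrho u$ over $(0,1)$ is $e^\Delta+\varrho\Gamma(u)+O(\varrho^2)$ in operator norm, where
\[
\Gamma(u)=\int_0^1e^{(1-t)\Delta}B(u(t))e^{t\Delta}\,dt .
\]
A \emph{cell} is a smooth real shear flow $(W(t,x_2),0)$, compactly supported in a bounded open time interval, with zero mean in $x_2$ for each $t$ and zero mean in $t$ for each $x_2$. Thus a cell returns every particle to its initial position. Cells can be concatenated. The propagator of a cell over its time interval is compact. It preserves, for each integer $k\neq0$, the closed span $\mathcal V_k$ of $\{\ee_{(k,n)}\}_{n\in\Z}$. Let $r_k(W)=r_{-k}(W)$ be its spectral radius on $\mathcal V_k$. By compactness, $r_k(W)\to0$ as $|k|\to\infty$.

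\begin{lemma}\label{L:cells}
For every $k_0$ there is a cell $W$ such that $\max_kr_k(W)>1$ and the maximum is attained only for $|k|\ge k_0$.
\end{lemma}

\begin{proof}
By the instability of the Kolmogorov flow \cite{MS,Liu}, for large $R_0$ the operator $L_0=\Delta+B((R_0\sin2x_2,0))$ has an eigenvalue with positive real part on $\mathcal V_1$. The same holds for $L_0+c\partial_2$ if $c>0$ is small. The traveling shear $R_0\sin2(x_2-ct)$ has zero mean on $0<t<2\pi/c$, and its propagator over this interval is $\exp(\frac{2\pi}c(L_0+c\partial_2))$. Approximate it by cells in $L^1_tC^1_x$. The propagators converge in norm on $\mathcal V_1$, so some cell $W_1$ has $r_1(W_1)>1$.

Extend $W_1$ periodically in time, and consider $W_n(t,x_2)=nW_1(n^2t,nx_2)$ on the original interval. By scaling, $r_n(W_n)\ge r_1(W_1)^{n^2}$. It remains to show that $r_k(W_n)\le\exp(C_kn^{4/3})$ for each fixed $k$.

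The stream function $\xi(t,x_2)e^{ikx_1}$ of a perturbation of a shear $W$ solves
\[
\pt\Delta_k\xi=\Delta_k^2\xi-ik(W\Delta_k\xi-W''\xi),\qquad\Delta_k=\partial_2^2-k^2,
\]
where primes denote $\partial_2$. Equivalently,
\[
\pt\xi=\Delta_k\xi+ikW\xi-2ik\Delta_k^{-1}\big((W\xi')'-k^2W\xi\big).
\]
Let $s=1+\sup|W|$. The last term has $H^1$ norm at most $C_ks\|\xi\|_1$. For $r\ge1$, the quantity $E=r^2|\xi|^2+|\xi'|^2$ therefore satisfies
\[
\tfrac12\pt E\le-|\xi''|^2+|k|s|\xi||\xi''|+C_ksrE\le C_k(s^2r^{-2}+sr)E .
\]
The choice $r=s^{1/3}$ gives the required bound.
\end{proof}

\begin{lemma}\label{L:irr}
If $v,v^*\in\mathcal V_k$ are nonzero, there is a cell whose propagator $Q$ satisfies $(Qv,v^*)\ne0$.
\end{lemma}

\begin{proof}
The closed span $\mathcal E$ of all the $Qv$ is nonzero and invariant under the propagators of cells. Hence it is invariant under $e^{t\Delta}$ and under $\Gamma(\chi'\nabla^\perp e_p)$ for $p=(0,n)\ne0$. By \eqref{four}, the latter operator maps $\ee_j\in\mathcal V_k$ to a multiple of $\ee_{j+p}$, which is nonzero if $|j|\ne|p|$ and $|j|\ne|j+p|$.

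It follows that some element of $\mathcal E$ has a nonzero component along $\ee_{(k,0)}$. Applying $e^{t(\Delta+k^2)}$ and letting $t\to\infty$, we get $\ee_{(k,0)}\in\mathcal E$. From this vector we reach every $\ee_{(k,n)}$ with $|n|\ne|k|$, and from $\ee_{(k,\pm2k)}$ we reach $\ee_{(k,\pm k)}$. So $\mathcal E=\mathcal V_k$.
\end{proof}

The amplifier has its input and its output at different horizontal wave numbers $k_-$ and $k_+$. This will prevent it from feeding on its own output. We denote by $P_\pm$ the projections onto the modes with $k_1=k_\pm$, both for scalar and for vector fields. We put $j_\pm=(k_\pm,0)$ and $\ee_\pm=\ee_{j_\pm}$.

\begin{proposition}\label{P:amp}
Given $q_0$, there are integers $k_-<0<k_+$ with $q:=k_+-k_-\ge q_0$, and a finite set of cells, with the following property. For all small $\varrho>0$ and all $t_f\ge0$ there is a velocity field on an interval $(t_1,t_2)$ of length at most $2t_f+C|\log\varrho|$, made of idle intervals, cells from the finite set, and one \emph{conversion pulse}
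\[
\varrho\,\chi(t-t_*)\nabla^\perp\cos(qx_1-\vartheta_0).
\]
Its propagator $\Phi$, restricted to the modes with $k_1\in\KK:=k_++q\Z$, satisfies
\begin{align}
\Phi(t,s)&=O(\varrho K_0)\quad\text{unless }[t_*,t_*+1]\subset[s,t],\label{a1}\\
\Phi(t,s)&=P_+O(K_0)P_-+O(\varrho K_0)\quad\text{for all }t_1\le s\le t\le t_2,\label{a2}\\
\Phi(t_2,t_1)&=KP_+\big((\,\cdot\,,\ee_-)\ee_++O(e^{-t_f})\big)P_-+O(\varrho K_0).\label{a3}
\end{align}
Here $\varrho^{-3}\le K_0\le\varrho^{-C}$, and $K>0$ is comparable to $K_0e^{-(k_-^2+k_+^2)t_f}$. The constants do not depend on $\varrho$ or $t_f$.
\end{proposition}

\begin{proof}
Take a cell $W_+$ from Lemma~\ref{L:cells} and let $k_+>0$ maximize $r_k(W_+)$. Take a second cell $W_-$ whose maximizers exceed, in modulus, both $q_0$ and all the maximizers for $W_+$. Let $k_-$ be its most negative maximizer. The only elements of $\KK$ of modulus at most $|k_-|$ are $k_-$ and $k_+$. So $k_\pm$ is the only maximizer for $W_\pm$ in $\KK$.

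Let $A_\pm$ be the propagators of the two cells, $r_\pm>1$ their spectral radii on $\mathcal V_{k_\pm}$, and $\alpha_\pm=\|A_\pm^nP_\pm\|\ge r_\pm^n$. The spectral decomposition of a compact operator gives three facts.
\begin{itemize}
\item $\alpha_\pm$ is comparable to $r_\pm^n$ times a fixed nonnegative power of $n$.
\item The operators $A^n_\pm P_\pm/\alpha_\pm$, $n\ge1$, form a relatively compact set.
\item For some $\vartheta<1$ with $\vartheta r_\pm>1$, we have $\|A_\pm^n(1-P_\pm)\|\le C(\vartheta r_\pm)^n$.
\end{itemize}
Let $n$ be the least integer with $\vartheta^n\le\varrho^2$. Then $\alpha_\pm\ge\varrho^{-2}$. Set $K_0=\varrho\alpha_-\alpha_+$.

Let $\Gamma=\Gamma(\chi\nabla^\perp\cos qx_1)$. Formula \eqref{four}, with $k=(k_-,1)$ and $p=(q,0)$, shows that $P_+\Gamma P_-\ne0$. Given any nonzero operators $A_\pm'$ on $\mathcal V_{k_\pm}$, four applications of Lemma~\ref{L:irr} provide cells with propagators $Q_1,\dots,Q_4$ such that
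\[
(Q_4A_+'Q_3P_+\Gamma Q_2A_-'Q_1\ee_-,\ee_+)\ne0 .
\]
By compactness, we can choose these cells in a finite set independent of $n$ in such a way that
\begin{equation}\label{nondeg}
|(Q_4A_+^nQ_3P_+\Gamma Q_2A_-^nQ_1\ee_-,\ee_+)|\ge c\,\alpha_-\alpha_+ .
\end{equation}
The velocity field consists of an idle interval of length $t_f$, the cells corresponding to $Q_1,A_-^n,Q_2$, the pulse, the cells corresponding to $Q_3,A_+^n,Q_4$, and another idle interval of length $t_f$.

Over any interval before the pulse, the propagator is $P_-O(\alpha_-)P_-+O(\varrho^2\alpha_-)$. After the pulse the same holds with the sign $+$. This gives \eqref{a1}, since $\alpha_\pm\le\varrho K_0$. The propagator of the pulse is $e^\Delta+\varrho\Gamma+O(\varrho^2)$, and $P_+e^\Delta P_-=0$. This gives \eqref{a2}. On $\mathcal V_{k_\pm}$, the operator $e^{t_f(\Delta+k_\pm^2)}$ is the projection onto $\ee_\pm$ up to $O(e^{-t_f})$. Together with \eqref{nondeg}, this gives \eqref{a3} with a complex $K$. Translating the pulse in $x_1$ multiplies $K$ by an arbitrary phase, so we can make $K$ positive.
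\end{proof}

\section{The periodic solution}\label{S:periodic}

Now $\nu,\eps,F,M$ are fixed, $\beta=-\eps^{-2}f'(M)>1$, and $b\to0$. Put
\[
\Lambda=b(\Delta^2+\beta\Delta),\qquad\lambda_k=b(|k|^4-\beta|k|^2),\qquad\iota=(0,1).
\]
We use Proposition~\ref{P:amp} with $q^2\ge\beta+1$, so that $\lambda_k\ge b$ for $|k|\ge q$.

\subsection*{Parameters}
Let $A$ be a large integer and $\gamma\in(0,1)$ a small number. They will be fixed in this order, before $b$. Put $A'=(k_-^2+k_+^2)A$ and $A''=A+A'$, and define
\begin{equation}\label{par}
\begin{gathered}
t_f=A|\log b|,\qquad\delta=b^{2A''+A},\qquad\varsigma=\delta b^{A''},\qquad R=12(A''+A),\\
\varrho=\delta^{10},\qquad\eta=\delta^{-1}K^{-1/2}.
\end{gathered}
\end{equation}
For small $b$, Proposition~\ref{P:amp} gives
\begin{equation}\label{par2}
K_0\le Cb^{-A'}K,\qquad\eta^2K_0\le\delta^{-3},\qquad b^C\le\eta\le\delta^{10}.
\end{equation}
We write $\tO(y)$ for a quantity of norm at most $Cb^{-c}y$, where \emph{the exponent $c$ does not depend on $A$} and $C$ does not depend on $b$. The symbol $O(b^\infty)$ means $O(b^n)$ for every $n$.

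\subsection*{The velocity}
A \emph{pulse} with wave vector $p$ and amplitude $\alpha\in[-1,1]$ is a time translate of the field
\[
\delta\alpha\,\theta_p(t)\nabla^\perp(e_p+e_{-p}),\qquad
\theta_p=(\pt+\lambda_{p+\iota}-\lambda_\iota)(\pt+\lambda_{p-\iota}-\lambda_\iota)\chi^{(R)},\qquad 0<t<1.
\]
A \emph{stage} occupies an interval $(t_0,t_3)$ and has three parts:
\begin{itemize}
\item on $(t_0,t_1)$, an idle interval of length $2|\log\eta|$ followed by a \emph{reading} pulse;
\item on $(t_1,t_2)$, the amplifier of Proposition~\ref{P:amp};
\item on $(t_2,t_3)$, a \emph{writing} pulse followed by an idle interval of length $2|\log\eta|$.
\end{itemize}
Its length $T$ is comparable to $|\log b|$. Set
\begin{equation}\label{defN}
N=\big\lfloor(\gamma/(bT))^{1/3}\big\rfloor,\qquad\tau=NT .
\end{equation}
Choose $k^1,\dots,k^N\in\KK\times\Z$ with mutual distances at least $10q$ and with both components in $[\sqrt N,C\sqrt N]$. On $(0,\tau)$ we run $N$ stages. In stage $l$, the reading pulse has wave vector $k^l-j_-+\iota$ and amplitude $1$. The writing pulse has wave vector $k^l-j_+-\iota$ and an amplitude $\alpha_l$ which will be chosen in Lemma~\ref{L:coef}. All estimates are uniform in $\alpha_l\in[-1,1]$.

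The fluid is idle on $(\tau,2\tau)$ and on $(3\tau,4\tau)$. On $(2\tau,3\tau)$ its velocity is
\[
\big(0,\,W(t)\cos Lx_1\big),\qquad W(t)=bL^2\sqrt{8D}\;\chi(t/\tau-2),\qquad L=q\lceil b^{-1/5}\rceil,
\]
where $D\in[\max\{0,\beta-2\},\beta]$ is still free. The Taylor dispersion \cite{Ta} due to this weak flow will compensate the spinodal growth of $\cos x_2$. Note that $b\tau\to0$ and $L\gg\sqrt N$, and that $bL^4\tau$ grows like a power of $1/b$.

This defines $u$ on $(0,4\tau)$. It has period $2\pi/q$ in $x_1$. We write $u=u^0+u^1+u^c$, where $u^1$ collects the reading and writing pulses and $u^c$ the conversion pulses. Let
\[
\RR(u,\psi)(x)=(-u(-x),\psi(-x)),
\]
and extend $u$ by $u(t+4\tau)=\RR u(t)$. The result is smooth and $8\tau$-periodic.

We shall repeatedly use the following estimate. If $\pt h+u\cdot\nabla h+\Lambda h=y$ on a subinterval of $(0,4\tau)$, with initial value $h_0$, then
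\begin{equation}\label{lin}
\|h\|_{L^\infty H^s}+\|h\|_{L^2H^{s+2}}=\tO\big(\|h_0\|_s+\|y\|_{L^2H^{s-2}}\big),\qquad s=0,\dots,4.
\end{equation}
For $s=0$ this is the energy estimate, because transport is skew-symmetric and $b\tau\le1$. For larger $s$, treat the transport term as a source and use induction. The same estimate holds if pulses are removed from $u$.

\subsection*{The order parameter}
Let $\Psi^0(t,s)$ be the propagator of $\pt h+u^0\cdot\nabla h+\Lambda h=0$.

\begin{lemma}\label{L:damp}
The following statements hold up to errors $O(b^\infty)$ in the norm of operators from $L^2$ to $H^4$.
\begin{enumerate}
\item[(i)] $\Psi^0(4\tau,\tau)$ is diagonal in the Fourier basis. Hence $\Psi^0(4\tau,0)$ preserves $k_1$.
\item[(ii)] For $0<|n|<q$, the operator $\Psi^0(4\tau,0)$ multiplies $e_{(0,n)}$ by a real number
\[
\mu_n=\mu_{-n}=1+4b\tau\big(n^2(\beta-n^2-D)+o(1)\big),
\]
uniformly in $D$.
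\item[(iii)] On the span of the $e_k$ with $k_1\in q\Z$ and $|k|\ge q$, its $L^2$ norm is at most $e^{-4b\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two idle intervals reduce the modes with $|k_1|\ge L/2$ to $O(b^\infty)$. The flow between them preserves $k_2$ and changes $k_1$ by multiples of $L$. This proves (i). In (iii), only modes with $|k|\ge q$ are ever excited, and the energy estimate applies.

The cells do not act on $e_{(0,n)}$. On $(2\tau,3\tau)$, the coefficients $c_r$ of $e_{(rL,n)}$ solve
\[
c_r'=-\lambda_{(rL,n)}c_r-\tfrac{in}2W(c_{r-1}+c_{r+1}).
\]
They satisfy $\sum|c_r|^2\le2$, and initially $c_0=1+o(1)$ and $c_r=0$ for $r\ne0$. The numbers $i^rc_r$ are real.

Put $\omega=bL^4$. Then $W=O(\omega L^{-2})$ and $\lambda_{(rL,n)}\ge\omega/2$ for $r\ne0$. Hence $c_r=O(L^{-2})$ for $r\neq0$, so $c_0'=O(b)$ and $c_0=1+o(1)$ throughout. Since $W$ varies on the time scale $\tau\gg1/\omega$, Duhamel's formula gives $c_{\pm1}=-inW/(2\omega)+o(L^{-2})$. Therefore
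\[
c_0'=-\lambda_{(0,n)}-\frac{n^2W^2}{2\omega}+o(b).
\]
As $\int W^2/(2\omega)=4b\tau D$, statement (ii) follows.
\end{proof}

Put $\Theta^0(t)=\Psi^0(t,0)\cos x_2$, which equals $e^{-\lambda_\iota t}\cos x_2$ on $(0,\tau)$. Let $\Theta^1$ vanish outside the reading and writing pulses. During the pulse with data $(p,\alpha)$ which starts at time $t'$, let
\begin{equation}\label{Theta1}
\Theta^1=\frac{\delta\alpha}2e^{-\lambda_\iota t}\sum_{p'=\pm p,\ \iota'=\pm\iota}(p'\times\iota')\,\big[(\pt+\lambda_{p'-\iota'}-\lambda_\iota)\chi^{(R)}\big](t-t')\,e_{p'+\iota'} .
\end{equation}
By the choice of $\theta_p$, we have $(\pt+\Lambda)\Theta^1=-u^1\cdot\nabla\Theta^0$ on $(0,4\tau)$.

\begin{proposition}\label{P:per}
Let $A$ be large and $b$ small. For a suitable $D$, the second equation of \eqref{N} has a smooth solution $\psi=M+\eta\Theta$ of mean $M$ and period $2\pi/q$ in $x_1$, with $\psi(t+4\tau)=\RR\psi(t)$. On $(0,4\tau)$,
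\[
\Theta=\Theta^0+\Theta^1+\Theta^2,\qquad\Theta^2=\tO(\delta^2)\ \text{ in }L^\infty H^4,
\]
and the part of $\Theta^2$ with $k_1=\pm q$ is $\tO(\delta^3)$. The pair $(u,\psi)$ solves \eqref{N} with a smooth periodic force which is bounded uniformly in $b$.
\end{proposition}

\begin{proof}
The equation for $\Theta$ has the form
\[
\pt\Theta+u\cdot\nabla\Theta+\Lambda\Theta=b\eta\Delta\big(\Theta\Theta\,\tilde f(\eta\Theta)\big)
\]
with $\tilde f$ smooth. We work with real $H^4$ functions of zero mean and period $2\pi/q$ in $x_1$. By \eqref{lin} and the contraction principle, the map $\mathcal P:\Theta(0)\mapsto\RR\Theta(4\tau)$ is defined on any fixed ball and depends continuously on $D$. It differs from $\mathcal P_0=\RR\Psi^0(4\tau,0)$ by a map whose size and Lipschitz constant are $\tO(\delta)$.

Let $\Pi'$ be the projection onto the orthogonal complement of $\cos x_2$. By Lemma~\ref{L:damp}, up to $O(b^\infty)$, the operator $\mathcal P_0$ multiplies $\sin x_2$ by $-\mu_1=-1+o(1)$. On the remaining modes in the range of $\Pi'$ its $L^2$ norm is at most $1-b\tau$, because $\beta-n^2-D\le-2$ for $|n|\ge2$. Hence $1-\Pi'\mathcal P_0$ has an inverse of norm $\tO(1)$ on that range. This also holds in $H^4$, since $\mathcal P_0:L^2\to H^4$ is $\tO(1)$.

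The contraction principle now gives $\zeta=\tO(\delta)$, continuous in $D$, with
\[
\zeta=\Pi'\mathcal P(\cos x_2+\zeta).
\]
The coefficient of $\cos x_2$ in $\mathcal P(\cos x_2+\zeta)$ is $1+4b\tau(\beta-1-D+o(1))$. By the intermediate value theorem it equals $1$ for some $D$. We have found a fixed point of $\mathcal P$, and thus $\psi$. It is smooth by parabolic regularity.

The remainder $\Theta^2=\Theta-\Theta^0-\Theta^1$ is $\tO(\delta)$ and solves
\begin{gather*}
(\pt+u^0\cdot\nabla+\Lambda)\Theta^2=-u^1\cdot\nabla\Theta^1-u^1\cdot\nabla\Theta^2+\tO(\delta^{10}),\\
\Theta^2(0)=\Pi'\RR\Theta^2(4\tau)+O(b^\infty).
\end{gather*}
The source is $\tO(\delta^2)$ in $L^2H^2$. Hence $\Theta^2=\tO(\delta^2)$, by \eqref{lin} and the bound on the inverse. The projection onto the modes with $k_1\in\pm q+L\Z$ commutes with $u^0\cdot\nabla$, $\Lambda$, $\Pi'$ and $\RR$. It annihilates $u^1\cdot\nabla\Theta^1$, which at each time contains only $k_1=0,\pm2p_1$, where $q<2p_1<L-q$. So the projected source is $\tO(\delta^3)$, and so is the projection of $\Theta^2$.

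Finally, define $g=\pt u-\Delta u+\PP(u\cdot\nabla u+\kappa\Delta\psi\nabla\psi)$. In the supremum norm, the cells contribute $O(1)$, because they belong to a fixed finite set. The pulses contribute $\tO(\delta)$, the vertical flow $O(bL^4)$, and the capillary term $\tO(\eta^2)$.
\end{proof}

\section{Floquet multipliers}\label{S:floquet}

We study \eqref{L} along this solution, on the invariant space of pairs $(v,h)\in L^2_\sigma\times L^2$ with $k_1\in\KK$. Since $0\notin\KK$, these pairs have zero mean. The coupling terms in \eqref{L} are $\eta C_1v$ and $\eta C_2h$, where
\[
C_1v=-v\cdot\nabla\Theta,\qquad C_2h=-\kappa\PP(\Delta h\nabla\Theta+\Delta\Theta\nabla h).
\]
Both $C_1:L^2_\sigma\to L^2$ and $C_2:H^2\to L^2_\sigma$ are $\tO(1)$. Let $\Phi$ and $\Psi$ be the propagators of the two equations without coupling. Since $f'(\psi)-f'(M)=\tO(\eta)$, the propagator $\Psi$ satisfies \eqref{lin} with $s=0$. In the same norms, it differs by $\tO(\delta^{10})$ from the propagator of $\pt+(u^0+u^1)\cdot\nabla+\Lambda$.

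\subsection*{Reading and writing}
Fix stage $l$ and set
\[
\mathsf R=\int_{t_0}^{t_1}\Phi(t_1,s)C_2(s)\Psi(s,t_0)\,ds,\qquad
\mathsf W=\int_{t_2}^{t_3}\Psi(t_3,t)C_1(t)\Phi(t,t_2)\,dt .
\]
We call an operator $\mathsf T$ \emph{admissible} if
\[
\mathsf T=\mathsf T_0+\delta\mathsf T_1+\tO(\delta^2),\qquad P_-\mathsf TP_+=\tO(\delta^3),
\]
where $\mathsf T_0$ and $\mathsf T_1$ are $\tO(1)$, $\mathsf T_0$ preserves $k_1$, and $\mathsf T_1$ changes $k_1$ by $\pm p_1$ for some $p_1>q$.

The operators $\mathsf R$, $\mathsf W$, $\Psi(t_1,t_0)$ and $\Psi(t_3,t_2)$ are admissible. Here $\mathsf T_1$ is the term of first order in the pulse and in $\Theta^1$, computed with $\Theta^2$ and $f'(\psi)-f'(M)$ replaced by zero. The expansion follows from Duhamel's formula. To check the second condition, note that the pulse and $\Theta^0+\Theta^1$ change $k_1$ only by multiples of $p_1$. They cannot connect $k_+$ to $k_-$. In the term containing $\Theta^2$ we may remove the pulse at a cost $\tO(\delta^3)$. After that, only the modes of $\Theta^2$ with $k_1=-q$ contribute, and these are $\tO(\delta^3)$.

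For the same reason, the following operators are admissible with $\mathsf T_1=0$:
\begin{equation}\label{pick}
\Psi(t_2,t_1),\qquad\Psi(t_2,t)C_1(t)\quad(t_1<t<t_2),\qquad C_2(\cdot)\Psi(\cdot,t_1).
\end{equation}
The last one is regarded as a map into $L^2(t_1,t_2;L^2_\sigma)$.

Define a function $y_l$ and a functional $r_l$ by
\[
y_l=\mathsf W_1\ee_+,\qquad r_l(h)=(\mathsf R_1h,\ee_-).
\]
They do not depend on $D$ or $\Theta^2$, and $y_l$ is linear in $\alpha_l$.

\begin{lemma}\label{L:coef}
The amplitudes $\alpha_l$ can be chosen so that $r_l(y_l)=1$ and $|y_l|\|r_l\|\le C$. Both $y_l$ and $r_l$ have real Fourier coefficients, supported where $|k_1|\ge c\sqrt N$ and $|k|\le C\sqrt N$. The supports belonging to different stages are disjoint.
\end{lemma}

\begin{proof}
The coefficients are real by \eqref{four} and \eqref{Theta1}. The supports consist of the four points $j_+\pm p\pm\iota$ for $y_l$ and $j_-\pm p\pm\iota$ for $r_l$, where $p$ is the wave vector of the relevant pulse. Explicitly, they are
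\[
\{k^l,\ k^l-2\iota,\ 2j_+-k^l,\ 2j_+-k^l+2\iota\},\qquad
\{k^l,\ k^l+2\iota,\ 2j_--k^l,\ 2j_--k^l-2\iota\}.
\]
These two sets meet only at $k^l$, and they do not meet those of other stages.

Each coefficient is a sum of three terms, according as the pulse acts through $\Theta^1$, through $\Psi$ or through $\Phi$. We estimate them for one choice of the signs of $p$ and $\iota$, the others being identical. In the computation, $e^{-\lambda_\iota t}=1+o(1)$ for $t\le\tau$, and $\lambda_kT=o(1)$ for $|k|\le C\sqrt N$.

Consider the coefficient of $e_{j+p+\iota}$ in $y_l/\alpha_l$, with $j=j_+$. The first term is
\[
\frac{(p\times\iota)\,(j\times(p+\iota))}{2|j|}\Big(\int_0^1\chi^{(R+1)}e^{-|j|^2t}\,dt+o(1)\Big).
\]
Integration by parts shows that the integral is not zero. So this term has modulus comparable to $N$. In the second term, $\Theta^0$ produces $e_{j+\iota}$ with amplitude $O(1)$, and the pulse transfers it with coefficient $p\times(j+\iota)=O(\sqrt N)$. In the third, the pulse forces $\ee_{j+p}$ with coefficient $O(N)$. This mode is damped at the rate $|j+p|^2\ge cN$ and couples to $\Theta^0$ with coefficient $O(1)$, so the term is $O(1)$.

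Consider next $r_l(e_k)$, where $k+p+\iota=j=j_-$. The first term is
\[
\frac{\kappa(p\times\iota)(k\times j)(2k\cdot j-|j|^2)}{2|j|}\Big(\int_0^1\chi^{(R+1)}e^{-|j|^2(1-t)}\,dt+o(1)\Big),
\]
of modulus comparable to $N^{3/2}$. In the second, $e_k$ is transferred to $e_{j-\iota}$ with coefficient $p\times k=O(\sqrt N)$, and the subsequent coupling is $O(1)$. In the third, $\ee_{k+\iota}$ is forced with coefficient $O(N)$ and damped at a rate at least $cN$. The pulse then transfers it to $\ee_j$ with coefficient $O(\sqrt N)$, by \eqref{four}.

Thus all four coefficients of $y_l/\alpha_l$ have modulus comparable to $N$, and those of $r_l$ to $N^{3/2}$. A real $\alpha_l$ of order $N^{-5/2}$ has the required properties.
\end{proof}

\subsection*{One stage}
The amplifier also acts very strongly on the modes of $h$ with $k_1=k_\pm$. To handle them we introduce the weight
\[
\Sigma h=\varsigma P_+h+\varsigma^{-1}P_-h+(1-P_+-P_-)h,
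\]
extended by the identity on $v$. Conjugation by $\Sigma$ increases norms by at most $\varsigma^{-2}$. By \eqref{par}, $\varsigma\le\delta$ and $\delta^3/\varsigma^2=b^A$. Inspecting the blocks of an admissible operator, we find
\begin{gather}
P_-\mathsf T\Sigma^{-1}=\delta P_-\mathsf T_1+\tO(\varsigma),\qquad
\Sigma\mathsf TP_+=\delta\mathsf T_1P_++\tO(\varsigma),\label{w1}\\
\Sigma\mathsf T\Sigma^{-1}=\mathsf T_0+O(b^{-A''}\|\mathsf T_1\|)+\tO(b^A).\label{w2}
\end{gather}
In these formulas $\Sigma^{\pm1}$ always acts on scalar fields.

\begin{lemma}\label{L:stage}
The propagator $\mathcal G_l$ of \eqref{L} over stage $l$ satisfies
\[
\Sigma\mathcal G_l\Sigma^{-1}=\diag\big(0,\ \Psi^0(T,0)+r_l(\cdot)\,y_l\big)+\tO(b^A).
\]
\end{lemma}

\begin{proof}
Iterate Duhamel's formula with respect to the couplings. Each term is an integral of a product in which factors $\Phi$ and $\Psi$, over consecutive time intervals, alternate and are separated by $\eta C_1$ or $\eta C_2$. By \eqref{lin}, each factor $\Psi$, together with the adjacent $C_1$, $C_2$ and time integrations, costs $\tO(1)$.

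Outside the amplifier $\Phi$ is bounded, and each of the idle intervals at the ends of the stage provides a factor $\eta^2$. We attach each power of $\eta$ to the adjacent factor $\Phi$ and use \eqref{a1}, \eqref{a2} and \eqref{par2}.
\begin{itemize}
\item A factor $\Phi$ between two couplings costs $C\eta^2K_0\le C\delta^{-3}$ if its interval contains the conversion pulse. This happens at most once in each product.
\item Any other factor $\Phi$ between two couplings costs $C\eta^2\varrho K_0\le C\delta^7$.
\item A factor $\Phi$ starting at $t_0$ or ending at $t_3$ costs at most $C\eta(1+\eta^2K_0)\le C\delta^7$.
\end{itemize}
Hence the series converges, and $\mathcal G_l=\diag(0,\Psi(t_3,t_0)+\mathsf S)+\tO(\delta^4)$, where
\[
\mathsf S=\eta^2\int_{t_*+1}^{t_3}\int_{t_0}^{t_*}\Psi(t_3,t)C_1(t)\Phi(t,s)C_2(s)\Psi(s,t_0)\,ds\,dt .
\]
After conjugation, the error is $\tO(b^A)$.

We split the domain of integration at $s=t_1$ and $t=t_2$. By \eqref{a2} we may insert $P_-$ before and $P_+$ after the part of $\Phi$ which lies in $(t_1,t_2)$, with an error $\tO(\delta^7)$. The region $s<t_1$, $t>t_2$ then gives $\eta^2\mathsf WP_+\Phi(t_2,t_1)P_-\mathsf R$. By \eqref{a3}, \eqref{w1} and $\eta^2K\delta^2=1$, its conjugate is
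\[
\big(\mathsf W_1P_++\tO(b^{A''})\big)\big((\,\cdot\,,\ee_-)\ee_++O(b^A)\big)\big(P_-\mathsf R_1+\tO(b^{A''})\big)=r_l(\cdot)\,y_l+\tO(b^A).
\]

Before treating the other regions, we claim that $\mathsf T_1=\tO(b^{R/12})$ for $\mathsf T=\Psi(t_1,t_0)$ and $\mathsf T=\Psi(t_3,t_2)$. To first order, a pulse sends $e_k$ to $e_{k+p}$ with coefficient $\delta\alpha$ times
\[
(p\times k)\int_0^1\theta_p(t)\,e^{-\lambda_kt-\lambda_{k+p}(1-t)}\,dt,
\]
and similarly for $-p$. The function $\theta_p$ is the $R$-th derivative of a bounded function supported in $(0,1)$. Integrating by parts, we gain the factor $(\lambda_k-\lambda_{k+p})^R$. Put $\xi=1+b^{1/4}|k|$. Since $|p|\le Cb^{-1/6}$, we have
\[
|\lambda_k-\lambda_{k+p}|\le Cb^{1/12}\xi^3,\qquad|p\times k|\le Cb^{-1/2}\xi,
\]
and the exponential is at most $Ce^{-c\xi^4}$. This proves the claim, uniformly in $k$.

Since $R/12=A''+A$, formula \eqref{w2} shows that the conjugates of $\Psi(t_1,t_0)$, $\Psi(t_2,t_1)$ and $\Psi(t_3,t_2)$ equal the corresponding $\Psi^0$ up to $\tO(b^A)$. In particular they are bounded, and
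\[
\Sigma\Psi(t_3,t_0)\Sigma^{-1}=\Psi^0(T,0)+\tO(b^A).
\]

In the three remaining regions of $\mathsf S$, at least one coupling occurs in $(t_1,t_2)$. By \eqref{pick} and \eqref{w1}, the corresponding weighted factor is $\tO(\varsigma)$, and the other one is $\tO(\delta)$. These regions contribute $\tO(\eta^2K_0\varsigma\delta)=\tO(b^{A''-A'})=\tO(b^A)$.
\end{proof}

We now fix $A$ so large that all the preceding arguments apply and the error in Lemma~\ref{L:stage} is $O(b)$.

\subsection*{The whole period}

\begin{proposition}\label{P:mult}
If $\gamma$ is small, then for all small $b$ the solution of Proposition~\ref{P:per} has at least $N$ Floquet multipliers, counted with multiplicity, in the disk $|\lambda-4|<1$.
\end{proposition}

\begin{proof}
Let $\Pi_0$ be the projection onto the modes of $h$ in a disk $|k|\le C\sqrt N$ containing all the supports in Lemma~\ref{L:coef}. By that lemma,
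\[
\Pi=\sum_{l=1}^Nr_l(\cdot)\,y_l
\]
is a projection of rank $N$. Its norm, and that of each partial sum, is at most $C$.

Let $\mathcal Y(t)$ be the operator of pure transport by $u^0$ during a stage. Every cell returns the particles to their positions, and the cells belong to a finite set. So $\mathcal Y(T)=1$ and $\mathcal Y(t)$ is uniformly bounded on $H^4$. From
\[
\Psi^0(T,0)-1=-\int_0^T\Psi^0(T,t)\Lambda\mathcal Y(t)\,dt
\]
we get $\|(\Psi^0(T,0)-1)\Pi_0\|\le CbN^2T\le C\gamma/N$. The same argument applies to the adjoint. Lemma~\ref{L:stage} therefore gives
\[
\Sigma\mathcal G_l\Sigma^{-1}=\big(\Pi_0+r_l(\cdot)\,y_l\big)\oplus\mathcal G'+O(\gamma/N),\qquad\|\mathcal G'\|\le e^{CbT},
\]
where $\mathcal G'$ acts on the orthogonal complement of the range of $\Pi_0$. Since $r_l(y_{l'})=0$ for $l\ne l'$, all products of consecutive main terms are bounded by a constant. Hence the product over the $N$ stages is $(\Pi_0+\Pi)\oplus\mathcal G'^N+O(\gamma)$.

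On $(\tau,4\tau)$ the velocity perturbation decays exponentially, and the propagator of \eqref{L} is $\diag(0,\Psi^0(4\tau,\tau))+\tO(\eta)$. By Lemma~\ref{L:damp}(i), its conjugate by $\Sigma$ is $\diag(0,\Psi^0(4\tau,\tau))+o(1)$. Moreover $\|\Psi^0(4\tau,\tau)\|\le1+o(1)$ and
\[
\|(\Psi^0(4\tau,\tau)-1)\Pi_0\|\le C\tau\big(bN^2+bL^2\sqrt N\big)\le C\gamma+o(1),
\]
and likewise for the adjoint. So the propagator $\mathcal G$ over $(0,4\tau)$ satisfies
\[
\Sigma\mathcal G\Sigma^{-1}=(\Pi_0+\Pi)\oplus\mathcal G''+O(\gamma)+o(1),\qquad\|\mathcal G''\|\le1+o(1).
\]

Let $J$ be the composition of $\RR$ with complex conjugation. It is an antilinear isometry which fixes every $e_k$ and $\ee_k$. So it commutes with $\Sigma$, $\Pi_0$ and $\Pi$. The coefficients of \eqref{L} are real, and the solution satisfies $(u,\psi)(t+4\tau)=\RR(u,\psi)(t)$. Hence the propagator over $(4\tau,8\tau)$ is $J\mathcal GJ$, and the monodromy operator is conjugate to
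\[
(\Pi_0+3\Pi)\oplus J\mathcal G''J\mathcal G''+O(\gamma)+o(1).
\]
The main term has the eigenvalue $4$ with multiplicity $N$ and no other spectrum in $|\lambda-4|\le1$. Its resolvent on the circle $|\lambda-4|=1$ is bounded independently of $b$ and $\gamma$. For small $\gamma$ and $b$, the perturbation does not change the rank of the Riesz projection.
\end{proof}

\section{Proof of the main results}\label{S:proof}

We first complete the upper bound. Let $S$ be as in Lemma~\ref{L:trace}, with $\sup\overline I$ replaced by its bound from Lemma~\ref{L:I}. Let $n$ be the least integer such that $c\min\{n^2,bn^3\}\ge2S$. It does not depend on $\tau$.

Take $\tau$ so large that the maps $T_i=U_g((i+1)\tau,i\tau)$ send $\mathcal B$ into itself and $\tau S\ge s_0(n)$. By Lemmas~\ref{L:diff} and~\ref{L:trace}, Proposition~\ref{P:abs} applies in the norm $\|\cdot\|_*$, with $s=\tau S$. Set
\[
\MM(t)=U_g(t,i\tau)\MM_i,\qquad i\tau\le t<(i+1)\tau .
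\]
By the Lipschitz estimate, these sets are compact, have dimension at most $3n$, and attract $\mathcal B$ exponentially in the norm $\|\cdot\|_*$. They are positively invariant and bounded in $\HH_1$. By \eqref{interp}, passing to the metric of $\HH_0$ at most doubles the dimension and halves the rate. Since $\mathcal B$ is absorbing, $\MM$ is a pullback exponential attractor, and
\begin{equation}\label{final}
d_+\le6n\le C\big(S^{1/2}+(S/b)^{1/3}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
For fixed $\eps$, Lemma~\ref{L:I} gives $S\le C|\log m|$. Part (a) follows from \eqref{final}.

For (b), take the force of Proposition~\ref{P:per}. By \eqref{defN}, $N\ge c(m|\log m|)^{-1/3}$. The generalized eigenfunctions in Proposition~\ref{P:mult} are smooth, and the nonzero multipliers do not depend on the initial time. Thus, for each $t$, the period map starting at $t$ is a smooth map of $\HH_1$ with a fixed point at which its derivative is compact and has at least $N$ eigenvalues outside the unit circle.

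By the unstable manifold theorem (see \cite{He}), there is a $C^1$ manifold of dimension at least $N$ whose points have backward orbits converging to the fixed point. These points lie on bounded complete trajectories, hence in $\mathcal A_g(t)$. A finite-dimensional $C^1$ submanifold of $\HH_1$ is locally also one of $\HH_0$. So $\dim_H\mathcal A_g(t)\ge N$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $d=3$ we may take $S=C(\eps^{-3}\ell+m\eps^{-5})$. If $m\le\eps$, then $Sb^2\le C$, so $S^{1/2}\le C(S/b)^{1/3}$. Since $S/b\le C\eps^{-6}(1+\eps^2\ell/m)$, the upper bound follows from \eqref{final}. When $m\ge\eps^2|\log\eps|$ and $\eps$ is small, $\eps^2\ell/m$ is bounded.

For the lower bound take $g=0$. At the equilibrium $(0,M)$, every mode $e_k$ with $0<|k|^2<-f'(M)\eps^{-2}$ is unstable. Its unstable manifold lies in the attractor and has dimension at least $c\eps^{-2}$.
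\end{proof}

\end{document}
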